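# Global stability of age- and leaky memory-structured neuronal population equations: arbitrary dimension and sharp criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fonte and Schmutz proved that a neuronal population structured by age and one leaky memory variable relaxes exponentially when the connectivity is below a threshold. In general their threshold depends on the initial datum. We obtain one threshold for all initial data, with any number of memory variables and under weaker hypotheses. For every connectivity strength, we give necessary and sufficient conditions for local and for global exponential stability, and we show that global stability returns at strong connectivity when the firing rate saturates. For spike frequency adaptation and synaptic depression, we find explicit thresholds that do not degenerate when the fatigue is slow. For depression, the threshold is optimal up to a universal factor.

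The proofs combine a Harris theorem for time-dependent inputs with a scalar Volterra equation. The explicit thresholds come from a coupling in which two spike trains interlace.

## 1 Introduction

The time-elapsed equation [17] describes a large network of neurons that remember only their last spike. Schmutz [19] derived a mean-field equation for neurons that also carry a vector of leaky memory variables. Fonte and Schmutz [9] studied it for a scalar memory. Their main result [9, Theorem 3] states that, for each bound $W$ on the first moment of the initial datum, there is a threshold $\varepsilon^{**}_W$ below which solutions converge exponentially. They obtain a threshold independent of $W$ when the memory is bounded.

This leaves several questions. Does one threshold serve all initial data? What happens with several memory variables? How large is the threshold, and what decides stability beyond it? We address these questions here.

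### 1.1 The model

Let $\mathcal M\subset\mathbb R^d$ be closed, with $0\in\mathcal M$. A neuron has a state $z=(a,m)\in E:=\mathbb R_+\times\mathcal M$. Between spikes it follows the flow $(a+t,e^{-t\Lambda}m)$, where the matrix $\Lambda$ satisfies
$$e^{-t\Lambda}\mathcal M\subset\mathcal M,\qquad |e^{-t\Lambda}m|\le e^{-\lambda t}|m|,\qquad\lambda>0 .$$
Under an input $y$, it spikes at rate $f(z,y)$ and jumps to $J(z)=(0,\gamma(m))$, where $\gamma:\mathcal M\to\mathcal M$. We write $f_y=f(\cdot,y)$, $h_t=h(t,\cdot)$ and $D\phi=\phi\circ J-\phi$. The population law $\rho_t$ and the postsynaptic potential $x_t$ solve
$$\partial_t\rho_t+\partial_a\rho_t-\nabla_m\cdot(\Lambda m\,\rho_t)=-f_{\varepsilon x_t}\rho_t+J_\#(f_{\varepsilon x_t}\rho_t),\qquad \rho_0=u_0,\tag{1a}$$
$$x_t=g_t+\int_0^t\langle\rho_s,h_{t-s}f_{\varepsilon x_s}\rangle\,ds .\tag{1b}$$
Here $\varepsilon\in\mathbb R$ is the connectivity strength, and the history $g$ is the potential left by spikes fired before time $0$. The equation of [9] is the case $d=1$, $g=0$.

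### 1.2 Motivation

The two examples of [9] have $d=1$, $\Lambda=\lambda$ and $h(t,z)=\alpha(t)k(m)$.

**Spike frequency adaptation.** Here $\mathcal M=\mathbb R_+$, $\gamma(m)=m+\Gamma$ with $\Gamma>0$, and $k=1$. A typical rate is $f=F(\eta(a)-m+y)$.

**Short-term synaptic depression** [20]. Here $\mathcal M=[0,1]$, $\gamma(m)=1-\upsilon+\upsilon m$ with $0<\upsilon<1$, $k=1-m$, and $f$ does not depend on $m$.

Combining these mechanisms, or using several time constants, requires $d\ge2$. The regime of interest is also that of small $\lambda$, where the Doeblin constant of [9] is exponentially small in $1/\lambda$.

### 1.3 Assumptions and main results

All functions are measurable.

**Assumption 1.**

(i) We have $0\le f\le M$, $|f_y-f_{y'}|\le L|y-y'|$, $|\gamma(m)|\le|m|+G$ and $|h_t|\le H(t)$, with $H\in L^1(\mathbb R_+)$.

(ii) For each $Y$ there are $\sigma,\Delta,r_0>0$ such that $f(a,m,y)\ge\sigma$ whenever $a\ge\Delta$, $|m|\le r_0$ and $|y|\le Y$.

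For $\tau\in\mathbb R_+^d$, define $\Psi(\tau,m)=m_d$ by $m_0=m$ and $m_j=e^{-\tau_j\Lambda}\gamma(m_{j-1})$.

**Assumption 2.** One of the following holds.

(R) Near $0$, $\gamma$ is the restriction of a $C^1$ map, and $\partial_\tau\Psi(\tau,0)$ is invertible at points $\tau$ with $\min_j\tau_j$ arbitrarily large.

(C) The map $\gamma$ is $1$-Lipschitz. The functions $f_y$ and $h_t$ are continuous, and Lipschitz in $m$ with constants $L_m$ and $H(t)$.

For $d=1$, (R) only asks that $\gamma$ be $C^1$ near $0$ with $\gamma(0)\neq0$. In any dimension, it holds for every combination of adaptation and depression variables with distinct leak rates. Condition (C) allows equal rates. The Appendix proves the claim about distinct rates and shows that Assumption 2 cannot be dropped.

**Assumption 3.** $H(t)=C_he^{-\mathfrak ht}$ for some $C_h,\mathfrak h>0$.

Put $\bar H(t)=\int_t^\infty H$ and $w(z)=1+|m|$. Data $(u_0,g)$ are *admissible* if $u_0$ is a probability measure and $|g_t|\le2M\bar H(t)$. This includes $g=0$ and every history produced by the population itself.

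Let $[\phi]$ be the least constant $C$ such that $|\phi(z)-\phi(z')|\le C(w(z)+w(z'))$ for all $z,z'$. Under (C), we also require that $\phi$ be continuous and that
$$|\phi(z)-\phi(z')|\le C|m-m'|\,(w(z)+w(z'))\quad\text{when }a=a'.$$
For probability measures, set $\|\mu-\mu'\|_w=\sup_{[\phi]\le1}\langle\mu-\mu',\phi\rangle$. Under (R) this equals $\int w\,d|\mu-\mu'|$ (see [12, Lemma 2.1]), which is the $L^1(w)$ norm of [9]. Under (C) it dominates the bounded Lipschitz distance.

A *stationary solution* $(\rho_\infty,x_\infty)$ consists of a probability measure invariant under the constant input $y_\infty=\varepsilon x_\infty$, with $x_\infty=\int_0^\infty\langle\rho_\infty,h_tf_{y_\infty}\rangle dt$. It solves (1) with the admissible history $g^\infty_t=\int_t^\infty\langle\rho_\infty,h_sf_{y_\infty}\rangle ds$. We write
$$\mathcal E_t=\|\rho_t-\rho_\infty\|_w+|x_t-x_\infty|,\qquad \mathcal D=\|u_0-\rho_\infty\|_w+\sup_{t\ge0}e^{\mathfrak ht}|g_t-g_t^\infty| .$$

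**Definition.** Equation (1) is *globally exponentially stable* if, for some stationary solution and some $C,c>0$, all admissible data satisfy $\mathcal E_t\le Ce^{-ct}\langle u_0,w\rangle$. A stationary solution is *locally exponentially stable* if, for some $C,c,\delta>0$, all admissible data with $\mathcal D\le\delta$ satisfy $\mathcal E_t\le Ce^{-ct}\mathcal D$.

**Theorem 1 (Weak connectivity).** Suppose that Assumptions 1 and 2 hold. A stationary solution exists for every $\varepsilon$. There is $\varepsilon^{**}>0$ such that, for $|\varepsilon|<\varepsilon^{**}$, it is unique and the following hold for all admissible data.

1. $x_t\to x_\infty$, and $\rho_t\to\rho_\infty$ weakly. Under (R), the convergence is in total variation.
2. If $\bar H(t)=O(t^{-p})$ with $p>0$, then $\mathcal E_t\le C(1+t)^{-p}\langle u_0,w\rangle$.
3. Under Assumption 3, $\mathcal E_t\le Ce^{-ct}\mathcal D$.

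The constants $\varepsilon^{**}$, $C$ and $c$ do not depend on the data.

The hypotheses of [9, Theorem 3] imply Assumptions 1, 2(R) and 3, provided that its bound on $h$ is read as a bound on $|h|$, as in its proof. Thus part 3 contains that theorem and removes the dependence on $W$. It also removes the regularity of $f$ in $(a,m)$, the monotonicity of $\gamma$, the bounds on $\gamma'$, and the lower bound on $f$ for large $m$.

The proof only involves inputs $|y|\le1$. After a truncation in $y$, it therefore covers the exponential rate $f=e^{\eta(a)-m+y}$ with bounded $\eta$ and $m\ge0$. The rate in part 2 is optimal: if $f\equiv M$, $h=H$ and $g=0$, then $x_\infty-x_t=M\bar H(t)$.

We turn to arbitrary $\varepsilon$. Given a stationary solution, let $P_t$ be the semigroup of one neuron with input $y_\infty$, and put
$$Q_t=h_t+\int_0^tDP_r(h_{t-r}f_{y_\infty})\,dr,\qquad\Theta(t)=\langle\rho_\infty,\partial_yf(\cdot,y_\infty)\,Q_t\rangle .$$
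The function $Q_t(z)$ is the mean effect on the potential, after a time $t$, of one extra spike fired from state $z$. A hat denotes the Laplace transform. Consider the condition
$$\varepsilon\hat\Theta(\zeta)\ne1\quad\text{whenever }\operatorname{Re}\zeta\ge0.\tag{S}$$
An *entire solution* solves (1a) for all $t\in\mathbb R$, has bounded first moment, and satisfies $x_t=\int_{-\infty}^t\langle\rho_s,h_{t-s}f_{\varepsilon x_s}\rangle ds$.

**Theorem 2 (Arbitrary connectivity).** Suppose that Assumptions 1–3 hold and that $t\mapsto h_t$ is piecewise continuous for the uniform norm. Let $\varepsilon\in\mathbb R$. Let $(\rho_\infty,x_\infty)$ be a stationary solution such that $f(z,\cdot)$ is differentiable at $y_\infty$ for $\rho_\infty$-almost every $z$.

1. This solution is locally exponentially stable if and only if (S) holds.
2. If $\varepsilon\hat\Theta=1$ has a root with positive real part, then there are $\delta_0>0$ and admissible data with $\mathcal D$ arbitrarily small such that $\sup_t|x_t-x_\infty|>\delta_0$.
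3. Equation (1) is globally exponentially stable if and only if (S) holds and there is no other entire solution.

**Theorem 3 (Strong connectivity).** Suppose that Assumptions 1–3 hold with $\sigma,\Delta,r_0$ independent of $Y$. Let $h=\alpha(t)k(z)$ with $\alpha,k\ge0$, $\int\alpha>0$, and $k\ge k_0>0$ on $\{a\ge\Delta,\ |m|\le r_0\}$. Suppose that, for some $p\ge0$ and some function $\ell$ with $R\ell(R)\to0$ as $R\to\infty$,
$$|f_y-f_{y'}|\le\ell(R)\,w^p\,|y-y'|\qquad\text{if }y,y'\ge R\text{ or }y,y'\le-R .$$
Then (1) is globally exponentially stable for all sufficiently large $|\varepsilon|$.

This applies to $f=F(\eta(a)-m+y)$ when $\eta$ is bounded, $\inf F>0$, and $|F'(v)|\le C(1+|v|)^{-p}$ with $p>1$. For such rates, self-sustained bursts like those simulated in [9] can occur only in a bounded range of $\varepsilon$.

Finally, consider the two models of Section 1.2. Assume that $f$ is nondecreasing in $a$. For adaptation, assume also that $f$ is nonincreasing and $L_m$-Lipschitz in $m$. Define
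$$\vartheta(a)=\sup_{m,y}\big(f(\infty,m,y)-f(a,m,y)\big),\qquad\Xi=\int_0^\infty\vartheta(a)\,da+\frac{L_m\Gamma}{\lambda},$$
where the last term is absent for depression. For $f=F(\eta(a)-m+y)$, with $F$ and $\eta$ nondecreasing and $\eta(\infty)=0$, we have $\Xi\le L(\|\eta\|_1+\Gamma/\lambda)$.

**Theorem 4 (Explicit thresholds).** Suppose that these models satisfy Assumptions 1 and 3, and that $\Xi<\infty$. Equation (1) is globally exponentially stable if $|\varepsilon|L\|\alpha\|_1\,\mathcal N<1$, where

- $\mathcal N=2(1+\Xi/2)^2$ for depression;
- $\mathcal N=e^{\Xi}$ for adaptation;
- $\mathcal N=(1+\Xi/2)^2$ for adaptation, if $f$ does not depend on $a$ or does not depend on $m$.

Conversely, let $\Xi>0$. There are an adaptation model and, for each $\upsilon$, a depression model with this value of $\Xi$ that are not globally exponentially stable, although
$$|\varepsilon|L\|\alpha\|_1<\min\{1,\,2\pi^2/\Xi^2\}.$$

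For depression, the best threshold that depends only on $\Xi$ is therefore of order $(1+\Xi)^{-2}$. The same holds for the time-elapsed model with nondecreasing hazard, which is the case of adaptation with $f$ independent of $m$. The thresholds of Theorem 4 depend on $\lambda$ only through $\Gamma/\lambda$, and they do not involve $\upsilon$, $M$, $\sigma$ or the shape of $\alpha$.

Two limitations remain. When $f$ depends on both $a$ and $m$, our threshold is asymptotically sharp as $\Xi\to0$, but we do not close the gap between $e^{-\Xi}$ and $\Xi^{-2}$ for large $\Xi$. Also, the condition on entire solutions in Theorem 2 is exact but cannot in general be checked by a finite computation.

### 1.4 Discussion of the methods

Without memory, weak connectivity was treated in [17, 16, 4]. The closest result is [2], which uses Volterra inequalities and allows algebraic delay kernels. Theorem 1 extends this to models with memory. Theorem 3 similarly extends the strong connectivity result of Mischler, Quiñinao and Weng [16]. Inhibitory networks without memory or delay are treated in [18].

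Conditions of type (S) go back at least to Gerstner [10]. They characterize linear stability for the delayed time-elapsed model [3]. They imply nonlinear local stability for integrate-and-fire networks, without depression [6] and, in the recent work of Cormier, Löcherbach and Schmutz [7], with depression. Related stability and instability results for other equations appear in [5, 21]. Theorem 2 uses the same Volterra point of view. It treats neurons with $d$ memory variables, includes roots on the imaginary axis, and characterizes global stability.

Our Harris argument follows Hairer and Mattingly [12] and, under (C), the approach of [13]. We use the thinning coupling of Brémaud and Massoulié [1]. The use of several jump times to create a density appears in [9] and, for Hawkes processes, in [8]. The bound $W$ disappears because we apply Duhamel's formula in the opposite order to [9], so that the source term involves $\rho_\infty$ instead of $\rho_t$.

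Theorem 4 uses a different idea. For the two fatigue models, the effect of an extra spike on the spike count alternates between $1$ and $0$, much like a single discrepancy in an attractive particle system [15]. A martingale then bounds the number of alternations. We have not found this argument, or thresholds of optimal order, in the literature on these equations.

### 1.5 Plan of the paper

Section 2 constructs solutions. Section 3 studies neurons with a prescribed input, and Section 4 constructs stationary solutions. Section 5 proves Theorem 1, Section 6 proves Theorems 2 and 3, and Section 7 proves Theorem 4.

## 2 Well-posedness

Let $\Pi$ be a Poisson process of unit intensity on $\mathbb R\times[0,M]$. Given an input $y=(y_t)$, the neuron $Z_t=(a_t,m_t)$ spikes at time $t$ if $(t,u)\in\Pi$ for some $u\le f(Z_{t-},y_t)$. Let $P^y_{s,t}$ be its transition operator. We interpret (1a) as $\rho_t=u_0P^{\varepsilon x}_{0,t}$.

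This agrees with the solutions of [9]. Indeed, the representation by characteristics in [9, Proposition 1] is the decomposition at the last spike, and this integral equation has a unique solution by Grönwall's lemma.

Since $|\gamma(m)|\le|m|+G$,
$$|m_t|\le e^{-\lambda(t-s)}|m_s|+G\xi_{s,t},\qquad\xi_{s,t}=\sum_{(r,u)\in\Pi,\ s<r\le t}e^{-\lambda(t-r)}.\tag{2}$$
All moments of $\xi_{s,t}$ are bounded uniformly in $s$ and $t$. With $b_0=GM/\lambda$ and $W_0=1+b_0$,
$$\langle\rho_t,w\rangle\le W_0+e^{-\lambda t}\langle u_0,w\rangle.\tag{3}$$

The evolution $P^y$ is the perturbation of the flow by the operators $f_{y_t}D$, which are bounded on the space of functions dominated by a multiple of $w$. Variation of constants gives, on that space,
$$P^y_{s,t}\phi-P^{y'}_{s,t}\phi=\int_s^tP^{y'}_{s,r}\Big((f_{y_r}-f_{y'_r})\,DP^y_{r,t}\phi\Big)\,dr.\tag{4}$$

**Proposition 1.** Under Assumption 1, admissible data give a unique solution, and $|x_t|\le X:=2M\|H\|_1$. A solution restarted at any time $T$ has admissible data.

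*Proof.* The right side of (1b) is bounded by $X$ for every $x$. By (4), it is Lipschitz in $x$ for the norm $\sup_te^{-\beta t}|x_t|$, with constant $|\varepsilon|L(1+2M/\beta)\hat H(\beta)$. This is less than $1$ for large $\beta$, so Banach's theorem applies. The restarted history is
$$g^{(T)}_t=g_{T+t}+\int_0^T\langle\rho_s,h_{T+t-s}f_{\varepsilon x_s}\rangle\,ds ,\tag{5}$$
and $|g^{(T)}_t|\le2M\bar H(T+t)+M\int_t^{T+t}H\le2M\bar H(t)$. ∎

## 3 Exponential stability in the non-interacting case

**Proposition 2.** Suppose that Assumptions 1 and 2 hold, and let $Y>0$. There are $K,\mathfrak a>0$, which depend on $Y$ only through $\sigma,\Delta,r_0$, such that every input with $|y|\le Y$ satisfies
$$[P^y_{s,t}\phi]\le Ke^{-\mathfrak a(t-s)}[\phi],\qquad s\le t.\tag{6}$$

*Proof.* Take $s=0$ and drop $y$ from the notation. Under (C), $P_{0,t}$ preserves continuity, because almost surely no point of $\Pi$ lies exactly on the spiking threshold.

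Let $\beta\in\,]0,1]$ and $B\ge1$, and put $V(z,z')=2+\beta(|m|+|m'|)$. Call $\phi$ *normalized* if

(a) $|\phi(z)-\phi(z')|\le V(z,z')$ for all $z,z'$;

(b) under (C), $|\phi(z)-\phi(z')|\le B|m-m'|V(z,z')$ when $a=a'$.

The normalized functions form the unit ball of a seminorm equivalent to $[\cdot]$. We show that $P_{0,T}$ is a strict contraction for this seminorm, for suitable $B,T,\beta$. Let $\phi$ be normalized.

**Step 1: the Lipschitz bound under (C).** Drive two neurons starting from $z=(a,m)$ and $z'=(a,m')$ with the same $\Pi$. Let $\Omega$ be the event that one spikes without the other before time $t$. Until that happens, their ages agree and $|m_r-m'_r|\le e^{-\lambda r}|m-m'|$.

On $\Omega$, some point $(r,u)\in\Pi$ has $u$ in an interval that is determined by the earlier points and has length at most $L_me^{-\lambda r}|m-m'|$. The Mecke formula $\mathbb E\sum_{\pi\in\Pi}\varphi(\pi,\Pi)=\int\mathbb E\,\varphi(\pi,\Pi\cup\{\pi\})\,d\pi$ (see [14, Theorem 4.1]) gives
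$$\mathbb P(\Omega)\le\frac{L_m}\lambda|m-m'|,\qquad\mathbb E[\mathbf 1_\Omega\,\xi_{0,t}]\le\frac{L_m}\lambda|m-m'|\Big(1+\frac M\lambda\Big).$$
By (2), $V(Z_t,Z_t')\le V(z,z')+2G\xi_{0,t}$. We use (a) on $\Omega$, (b) on its complement, and $V\ge2$, to obtain
$$|P_{0,t}\phi(z)-P_{0,t}\phi(z')|\le\big(BW_0e^{-\lambda t}+C_1\big)|m-m'|V(z,z'),\qquad C_1=\frac{L_m}{\lambda}(W_0+G).\tag{7}$$
Fix $B=4C_1+1$. From now on, in both cases, we require $W_0e^{-\lambda T}\le1/4$. Then $P_{0,T}\phi$ satisfies (b) with an extra factor $1/2$.

**Step 2: a coupling.** Let $R=8b_0+1$. We claim that, for large $T$, there is $p\in\,]0,1]$, independent of $\beta$ and of the input, with the following property. If $|m|+|m'|\le R$, the two neurons can be coupled so that $|\phi(Z_T)-\phi(Z_T')|\le1$ with probability at least $p$.

*Under (C)*, use the same $\Pi$ for both. With probability $\sigma e^{-MT}$, its only point with time in $[0,T]$ lies in $[T-1,T]\times[0,\sigma]$. For large $T$, both neurons then spike at this point, by Assumption 1(ii). Their final ages agree, and (b) gives
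$$|\phi(Z_T)-\phi(Z_T')|\le Be^{-\lambda T}R\,(2+R+2G),$$
which is at most $1$ for large $T$.

*Under (R)*, choose $r_1\le r_0$ such that $\gamma$ is $C^1$ on the ball of radius $r_1$. Choose $\tau^*$ such that $\partial_\tau\Psi(\tau^*,0)$ is invertible, $\tau_j^*>\Delta$ and $e^{-\lambda\tau_j^*}(r_1+G)<r_1$ for all $j$. Let $U$ be a small closed ball around $\tau^*$ on which these properties persist.

Consider trajectories with exactly $d+1$ spikes in $[0,T]$, with gaps $\tau\in U$ and with the last spike at time $T-b$, where $b\in[0,1]$. For large $T$, every spike occurs at a state with $a\ge\Delta$ and $|m|\le r_1$. These trajectories therefore have density at least $\sigma^{d+1}e^{-MT}$ in the variables $(b,\tau)$. Their final state is
$$\big(b,\ e^{-b\Lambda}\gamma(\Psi_{b,m}(\tau))\big),\qquad\Psi_{b,m}(\tau)=\Psi\big(\tau,\ e^{-(T-b-\sum_j\tau_j)\Lambda}m\big).$$

As $T\to\infty$, $\Psi_{b,m}\to\Psi(\cdot,0)$ in $C^1(U)$, uniformly for $b\in[0,1]$ and $|m|\le R$. By the inverse function theorem, if $U$ is small and $T$ is large, all the sets $\Psi_{b,m}(U)$ contain one fixed ball $\mathcal B$. The Jacobians are uniformly bounded. Hence the image of Lebesgue measure on $U$ dominates a fixed multiple of Lebesgue measure on $\mathcal B$.

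It follows that $P_{0,T}(z,\cdot)\ge p\mu$ for $|m|\le R$, where $\mu$ is the law of $(b,e^{-b\Lambda}\gamma(\chi))$ for $(b,\chi)$ uniform on $[0,1]\times\mathcal B$. So we can arrange $Z_T=Z'_T$ with probability $p$.

**Step 3: the contraction.** Take $\beta=p/R$ and write $S=|m|+|m'|$. By (2), every coupling satisfies $\mathbb EV(Z_T,Z'_T)\le2+\beta(S/4+2b_0)$.

If $S\ge R$, this is at most
$$2+\beta S/2\le\frac{2+\beta R/2}{2+\beta R}\,V(z,z').$$
If $S\le R$, we use Step 2 and $V\ge2$ to get
$$|P_{0,T}\phi(z)-P_{0,T}\phi(z')|\le2+\beta R/2-p=2-p/2\le(1-p/4)V(z,z').$$
Together with Step 1, this shows that $P_{0,T}$ is a strict contraction. By (2) and (7), the operators $P_{0,t}$ with $t\le T$ are uniformly bounded. Iteration gives (6). ∎

We shall use two consequences:
$$\|\mu P^y_{s,t}-\mu'P^y_{s,t}\|_w\le Ke^{-\mathfrak a(t-s)}\|\mu-\mu'\|_w,\qquad|DP^y_{s,t}\phi|\le(2+G)Ke^{-\mathfrak a(t-s)}[\phi]\,w.\tag{8}$$
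Note also that $\|\mu-\mu'\|_w\le\langle\mu+\mu',w\rangle$ and $[h_tf_y]\le CH(t)$.

## 4 Stationary solutions for arbitrary connectivity strength

Assumptions 1 and 2 are in force from now on.

**Lemma 1.** For each bounded input $y:\mathbb R\to\mathbb R$, there is a unique family of probability measures $(\pi^y_t)$ with bounded first moment such that $\pi^y_sP^y_{s,t}=\pi^y_t$. It satisfies $\langle\pi^y_t,w\rangle\le W_0$ and $\langle\pi^y_t,w^p\rangle\le C_p$, where $C_p$ does not depend on $y$. For inputs bounded by $Y$,
$$\|\pi^y_t-\pi^{y'}_t\|_w\le C\int_{-\infty}^te^{-\mathfrak a(t-s)}|y_s-y'_s|\,ds.\tag{9}$$

*Proof.* By (2) and (8), the measures $\delta_{(0,0)}P^y_{s,t}$ satisfy the moment bounds and are Cauchy for $\|\cdot\|_w$ as $s\to-\infty$. Under (R), they converge in weighted total variation. Under (C), they converge weakly, since the bounded Lipschitz distance is complete. The second moment bound then gives convergence against every $\phi$ with $[\phi]<\infty$, and hence convergence in $\|\cdot\|_w$.

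The limit is the required family. Uniqueness follows from (8), and (9) follows from (4) and (8). ∎

For constant $y$, the measure $\pi^y$ is invariant. It is the only invariant probability measure, because (2) forces any such measure to have a finite first moment. By (9), the map
$$x\mapsto\int_0^\infty\langle\pi^{\varepsilon x},h_tf_{\varepsilon x}\rangle\,dt$$
is continuous. It sends $[-X,X]$ into itself, so it has a fixed point. Thus a stationary solution exists for every $\varepsilon$.

## 5 Exponential stability in the weak connectivity regime

Fix a stationary solution and a solution with admissible data. Put $y=\varepsilon x$ and $v=x-x_\infty$. Define
$$Q^y_{s,t}=h_{t-s}+\int_s^tDP^y_{s,r}(h_{t-r}f_{y_r})\,dr,\qquad A^y_t=g_t-g^\infty_t+\int_0^t\langle u_0-\rho_\infty,P^y_{0,r}(h_{t-r}f_{y_r})\rangle\,dr .$$
For the constant input $y_\infty$, we have $Q^{y_\infty}_{s,t}=Q_{t-s}$.

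**Lemma 2.** The following identities hold:
$$v_t=A^y_t+\int_0^t\langle\rho_\infty,(f_{y_s}-f_{y_\infty})\,Q^y_{s,t}\rangle\,ds,\tag{10}$$
$$v_t=A^{y_\infty}_t+\int_0^t\langle\rho_s,(f_{y_s}-f_{y_\infty})\,Q_{t-s}\rangle\,ds.\tag{11}$$

*Proof.* By (4) and the invariance of $\rho_\infty$,
$$\langle\rho_r-\rho_\infty,\phi\rangle=\langle u_0-\rho_\infty,P^y_{0,r}\phi\rangle+\int_0^r\langle\rho_\infty,(f_{y_s}-f_{y_\infty})DP^y_{s,r}\phi\rangle\,ds.\tag{12}$$
Subtracting the two versions of (1b) gives
$$v_t=g_t-g^\infty_t+\int_0^t\Big(\langle\rho_r-\rho_\infty,h_{t-r}f_{y_r}\rangle+\langle\rho_\infty,h_{t-r}(f_{y_r}-f_{y_\infty})\rangle\Big)dr .$$
Inserting (12) and exchanging the integrals yields (10). Exchanging the roles of the two solutions yields (11). ∎

Write $e_{\mathfrak a}(t)=e^{-\mathfrak at}$. By (8) and (12), for both inputs,
$$|Q^y_{s,t}|\le q(t-s)\,w,\qquad q:=H+C\,H*e_{\mathfrak a},\tag{13}$$
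$$|A^y_t|\le|g_t-g^\infty_t|+C\|u_0-\rho_\infty\|_w\,(H*e_{\mathfrak a})(t),\tag{14}$$
$$\|\rho_t-\rho_\infty\|_w\le Ke^{-\mathfrak at}\|u_0-\rho_\infty\|_w+C|\varepsilon|\,(e_{\mathfrak a}*|v|)(t).\tag{15}$$

*Proof of Theorem 1.* Take the constants of Proposition 2 for $Y=1$, and set
$$\varepsilon^{**}=\min\Big\{\frac1X,\ \frac1{2LW_0\|q\|_1}\Big\}.$$
If $|\varepsilon|<\varepsilon^{**}$, then $|y|\le1$. With $A=A^y$, identity (10) gives
$$|v|\le|A|+\mathcal K*|v|,\qquad\mathcal K=\varepsilon^{**}LW_0\,q,\qquad\|\mathcal K\|_1\le\tfrac12.\tag{16}$$

*Part 1.* If $\|\phi\|_\infty+[\phi]\le1$, then by (6) and dominated convergence,
$$|\langle u_0-\rho_\infty,P^y_{0,r}\phi\rangle|\le\int\min\{2,\ Ke^{-\mathfrak ar}(w+W_0)\}\,du_0\longrightarrow0\qquad(r\to\infty).$$
Hence $A_t\to0$. Since $v$ is bounded, (16) gives $\limsup|v|\le\frac12\limsup|v|$, so $v_t\to0$. By (12), $\langle\rho_t-\rho_\infty,\phi\rangle\to0$ uniformly over these $\phi$. Applying this to a second stationary solution proves uniqueness.

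*Part 2.* We have $|A_t|\le C\langle u_0,w\rangle(1+t)^{-p}$ and $\int_t^\infty\mathcal K\le C(1+t)^{-p}$. Iterating (16) gives $|v|\le\sum_{n\ge0}\mathcal K^{*n}*|A|$. If $n$ nonnegative numbers add up to more than $t/2$, one of them exceeds $t/(2n)$. Therefore, for $n\ge1$,
$$(\mathcal K^{*n}*|A|)(t)\le2^{-n}\sup_{s\ge t/2}|A_s|+n2^{1-n}\|A\|_\infty\int_{t/(2n)}^\infty\mathcal K .$$
Summing over $n$ gives the bound on $v$, and (15) gives the bound on $\rho$.

*Part 3.* For small $c>0$, we have $\int e^{ct}\mathcal K(t)\,dt\le3/4$ and $|A_t|\le C\mathcal De^{-ct}$. Then (16) gives $\sup_{t\le T}e^{ct}|v_t|\le4C\mathcal D$ for every $T$. We conclude with (15). ∎

## 6 Exponential stability beyond weak connectivity

Assumption 3 is in force from now on, and we use Proposition 2 with $Y=|\varepsilon|X$. Fix $0<c_1<\min\{\mathfrak a,\mathfrak h\}$. Then $q(t)\le Ce^{-c_1t}$ and $|A_t|\le C\mathcal De^{-c_1t}$.

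**Lemma 3.** If $\mathcal E_t\le Ce^{-ct}$ for all admissible data with $\langle u_0,w\rangle\le W_0+1$, then (1) is globally exponentially stable.

*Proof.* We may assume that $c\le\lambda$. Let $W=\langle u_0,w\rangle$ and $T=\lambda^{-1}\log W$. By (3), $\langle\rho_T,w\rangle\le W_0+1$. Restarting at $T$ gives $\mathcal E_t\le Ce^{-c(t-T)}\le CWe^{-ct}$ for $t\ge T$. For $t\le T$ we have $We^{-\lambda t}\ge1$, so (3) gives $\mathcal E_t\le C'We^{-\lambda t}$. ∎

### 6.1 Proof of Theorem 2

**Lemma 4.** Let $c_2=c_1/3$. There is a nondecreasing function $\varpi$, with $\varpi(0+)=0$, such that
$$v=A^y+\varepsilon\Theta*v+\mathcal R,\qquad|\mathcal R_t|\le\varpi\Big(\sup_{[0,t]}|v|\Big)\int_0^te^{-c_2(t-s)}|v_s|\,ds.\tag{17}$$

*Proof.* Suppose that $|v|\le\delta$ on $[0,t]$. By (4),
$$\|P^y_{s,r}(h_{t-r}f_{y_r})-P_{r-s}(h_{t-r}f_{y_\infty})\|_\infty\le C\delta(1+r-s)H(t-r).$$
Hence $|Q^y_{s,t}-Q_{t-s}|\le C\delta(1+t-s)$. Taking the geometric mean with the bound from (13) gives
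$$|Q^y_{s,t}-Q_{t-s}|\le C\sqrt\delta\,e^{-c_2(t-s)}w .$$
By dominated convergence, $\langle\rho_\infty,w\,|f_{y_\infty+u}-f_{y_\infty}-u\,\partial_yf(\cdot,y_\infty)|\rangle=o(u)$ as $u\to0$. Insert these two estimates in (10). ∎

We use the Paley–Wiener theorems [11, Chapter 2, Section 4]. If $\theta\in L^1(\mathbb R)$ and $\hat\theta\ne1$ on the imaginary axis, then there is $\mathfrak r\in L^1(\mathbb R)$ with $\mathfrak r=\theta+\theta*\mathfrak r$. If $\theta$ is supported in $\mathbb R_+$ and $\hat\theta\neq1$ on $\{\operatorname{Re}\zeta\ge0\}$, then $\mathfrak r$ is supported in $\mathbb R_+$.

We apply them to $\theta(t)=\varepsilon e^{ct}\Theta(t)$, extending all functions by $0$ to negative times. Write $\|v\|_c=\sup_te^{ct}|v_t|$. The function $\hat\Theta$ is analytic on $\{\operatorname{Re}\zeta>-c_1\}$ and vanishes at infinity in $\{\operatorname{Re}\zeta\ge-c_2\}$. So $\varepsilon\hat\Theta=1$ has finitely many roots in the latter half-plane.

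**Step 1: (S) implies local stability.** Choose $c\in\,]0,c_2[$ such that there is no root with $\operatorname{Re}\zeta\ge-c$. The resolvent is then supported in $\mathbb R_+$. If $|v|\le\delta_0$ on $[0,T]$, then (17) gives
$$\|v\mathbf 1_{[0,T]}\|_c\le C\mathcal D+C\varpi(\delta_0)\|v\mathbf 1_{[0,T]}\|_c .$$
Fix $\delta_0$ with $C\varpi(\delta_0)\le1/2$. The left side is then at most $2C\mathcal D$.

Let $T^*$ be the supremum of such $T$, with $T^*=0$ if there is none, and suppose that it is finite. By (10) and the boundedness of $v$, we have $|v_t|\le C'\mathcal D+C'(t-T^*)$ for $t\ge T^*$. If $C'\mathcal D\le\delta_0/2$, this contradicts the definition of $T^*$. Hence $\|v\|_c\le2C\mathcal D$, and (15) completes this step.

**Step 2: roots obstruct stability.** Let $\varepsilon\hat\Theta(\zeta_0)=1$ with $\operatorname{Re}\zeta_0\ge0$. For small $\delta>0$, consider the admissible data
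$$u_0=\rho_\infty,\qquad g_t=g^\infty_t+\delta e^{-\mathfrak ht}.$$
Then $A^y_t=\delta e^{-\mathfrak ht}$ and $\mathcal D=\delta$. Choose $c\in\,]-\operatorname{Re}\zeta_0,c_2[$ such that no root lies on the line $\operatorname{Re}\zeta=-c$.

*Claim.* There is $\delta_0>0$, independent of $\delta$, such that $\|v\|_c<\infty$ implies $\|v\|_\infty>\delta_0$.

Suppose that $\|v\|_c<\infty$ and $\|v\|_\infty\le\delta_0$. The two-sided resolvent and (17) give $\|v\|_c\le C\delta+C\varpi(\delta_0)\|v\|_c$. For small $\delta_0$, it follows that $\|v\|_c\le2C\delta$, and so $\|\mathcal R\|_c\le C'\varpi(\delta_0)\delta$. Since $\operatorname{Re}\zeta_0>-c$, we may take the Laplace transform of (17) at $\zeta_0$. The terms in $\hat v$ cancel, and
$$\frac{\delta}{|\zeta_0+\mathfrak h|}=|\hat{\mathcal R}(\zeta_0)|\le\frac{C'\varpi(\delta_0)\,\delta}{\operatorname{Re}\zeta_0+c}.$$
This is impossible for small $\delta_0$, which proves the claim.

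If $\operatorname{Re}\zeta_0>0$, take $c<0$. Then $\|v\|_c$ is always finite, and part 2 follows.

Now suppose that local or global exponential stability holds. Then $|v_t|\le Ce^{-c't}$, uniformly for small $\delta$. By (10) and Grönwall's lemma, we also have $|v_t|\le\delta e^{Ct}$. Hence $\|v\|_\infty\to0$ as $\delta\to0$, which contradicts the claim for $0<c<c'$. So each kind of stability implies (S). This completes part 1.

**Step 3: global stability.** Suppose that (1) is globally exponentially stable. Then (S) holds by Step 2. An entire solution restarted at time $-n$ has admissible data with bounded first moment. Letting $n\to\infty$ shows that it is the stationary solution.

Conversely, suppose that (S) holds and that there is no other entire solution. We first show that $v_t\to0$ uniformly over admissible data with $\langle u_0,w\rangle\le W_0+1$. Otherwise there are such solutions $(\rho^n,x^n)$ and times $t_n\to\infty$ with $|x^n_{t_n}-x_\infty|\ge\delta>0$. The functions $x^n-g^n$ are equicontinuous, since their increments over a time $\tau$ are bounded by
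$$M\int_0^\infty\|h_{u+\tau}-h_u\|_\infty\,du+M\int_0^\tau H .$$
Extend $x^n$ by $0$ to negative times. Along a subsequence, $x^n_{t_n+\cdot}$ converges locally uniformly on $\mathbb R$ to some $x$. By (8) and (9), $\rho^n_{t_n+t}\to\pi^{\varepsilon x}_t$ in $\|\cdot\|_w$ for each $t$. Dominated convergence in (1b) shows that $(\pi^{\varepsilon x},x)$ is an entire solution. Since $|x_0-x_\infty|\ge\delta$, this is a contradiction.

By (15), $\mathcal E_t\to0$ uniformly as well. By (5), the data obtained by restarting at time $T$ satisfy
$$\mathcal D^{(T)}\le\mathcal E_T+Ce^{-\mathfrak hT}+C\int_0^Te^{-\mathfrak h(T-s)}\mathcal E_s\,ds ,$$
which tends to $0$ uniformly. Step 1 therefore applies from one fixed time $T$ onward, and Lemma 3 concludes the proof. ∎

### 6.2 Proof of Theorem 3

The constants $K,\mathfrak a$ and the function $q$ no longer depend on $\varepsilon$. Let $\langle u_0,w\rangle\le W_1:=W_0+1$. By (3), $\rho_t(|m|\le4W_1)\ge1/2$ for all $t$.

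Choose $T_1\ge\Delta$ with $4W_1e^{-\lambda T_1}\le r_0$. A neuron makes no spike during a time $T_1$ with probability at least $e^{-MT_1}$. Hence
$$\langle\rho_t,kf_{y_t}\rangle\ge\tfrac12k_0\sigma e^{-MT_1}\qquad\text{for }t\ge T_1 .$$
By (1b), there are $c_0,T_2>0$, independent of $\varepsilon$, such that $x_t\ge c_0$ for $t\ge T_2$. In particular, $x_\infty\ge c_0$.

In (10), the times $s\le T_2$ contribute $O(e^{-c_1t})$. For later times, $y_s$ and $y_\infty$ have the same sign and modulus at least $c_0|\varepsilon|$. By Lemma 1,
$$|v_t|\le Ce^{-c_1t}+|\varepsilon|\,\ell(c_0|\varepsilon|)\,C_{p+1}\,(q*|v|)(t).$$
For large $|\varepsilon|$, this kernel has mass at most $1/2$. We conclude as in part 3 of Theorem 1, and then apply Lemma 3. ∎

## 7 Explicit thresholds for adaptation and depression

Both models satisfy (R). Fix a stationary solution, and write $f$ for $f_{y_\infty}$.

**Lemma 5.** If $|\varepsilon|L\sup_z\int_0^\infty|Q_t(z)|\,dt<1$, then (1) is globally exponentially stable.

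*Proof.* Let $\langle u_0,w\rangle\le W_0+1$ and $\mathcal K(t,s)=|\varepsilon|L\langle\rho_s,|Q_{t-s}|\rangle$. By (11),
$$|v_t|\le Ce^{-c_1t}+\int_0^t\mathcal K(t,s)|v_s|\,ds.\tag{18}$$
By (3) and (13), $\mathcal K(t,s)\le Ce^{-c_1(t-s)}$. Together with the hypothesis, this gives $c\in\,]0,c_1[$ and $\theta<1$ such that $\int_s^\infty e^{c(t-s)}\mathcal K(t,s)\,dt\le\theta$ for all $s$.

Multiply (18) by $e^{ct}$ and integrate over $[0,T]$. This bounds $\int_0^Te^{ct}|v_t|\,dt$ uniformly in $T$. Using (18) again gives $|v_t|\le Ce^{-ct}$. We conclude with (15) and Lemma 3. ∎

### 7.1 Interlacing of spike trains

Start two neurons $Z$ and $Z'$ from $z$ and $J(z)$, with the input $y_\infty$ and the same $\Pi$. Call a spike *unshared* if only one neuron fires it. We count the initial jump of $Z'$ as an unshared spike at time $0$. The expected number of unshared spikes is
$$n(z)=1+\mathbb E\int_0^\infty|f(Z_t')-f(Z_t)|\,dt .$$

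**Lemma 6.** The unshared spikes are fired alternately by $Z'$ and $Z$, and $n(z)\le e^\Xi$.

*Proof.* Suppose that the last unshared spike was fired by neuron $i$, a time $u$ ago, and let $j$ be the other neuron. We claim that either $a^i=a^j$ or $a^i=u\le a^j$. For adaptation, we also claim that $0\le m^i-m^j\le\Gamma e^{-\lambda u}$.

These properties hold initially, and they are preserved by the flow and by shared spikes. They imply
$$0\le f(Z^j)-f(Z^i)\le\vartheta(u)+L_m\Gamma e^{-\lambda u},\tag{19}$$
without the last term for depression. So the next unshared spike, if there is one, is fired by $j$. After it, $a^j=0$, and for adaptation the difference $m^j-m^i$ lies in $[0,\Gamma]$. The claim follows by induction.

By (19), each unshared spike is the last one with conditional probability at least $e^{-\Xi}$. Hence $n(z)\le e^\Xi$. ∎

**Lemma 7.** If $f$ does not depend on $m$, or if $f$ does not depend on $a$ in the adaptation model, then $n(z)\le(1+\Xi/2)^2$.

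*Proof.* Put
$$\nu=\langle\rho_\infty,f\rangle,\qquad\Phi=\int_0^\infty(P_tf-\nu)\,dt,\qquad\kappa=1+D\Phi .$$
The integral converges by Proposition 2. The function $\Phi$ solves the Poisson equation, which along a flow line $z_t$ reads
$$\Phi(z_t)-\Phi(z)=\int_0^t(\nu-f\kappa)(z_s)\,ds.\tag{20}$$

**Step 1: a martingale.** Let $I_t$ be the number of spikes of $Z'$ in $[0,t]$, including the initial one, minus the number of spikes of $Z$. By Lemma 6, $I_t\in\{0,1\}$ and $I_t$ is eventually constant. Its limit has mean $\kappa(z)$, so $0\le\kappa\le1$. By the Markov property,
$$\mathbb E[I_\infty\mid\mathcal F_t]=I_t+\Phi(Z'_t)-\Phi(Z_t).$$
At an unshared spike fired from a state $\tilde z$, this martingale jumps by $\pm\kappa(\tilde z)$. The expected sum of its squared jumps is at most the variance of $I_\infty$. With $\kappa_*=\inf\kappa$, we get
$$(n(z)-1)\,\kappa_*^2\le\kappa(z)(1-\kappa(z)).\tag{21}$$

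We show below that $\kappa_*\ge1/(1+\Xi)$. If $\Xi\le1$, the right side of (21) is then at most $\Xi/(1+\Xi)^2$, so $n\le1+\Xi$. If $\Xi\ge1$, we get $n\le1+(1+\Xi)^2/4$. In both cases $n\le(1+\Xi/2)^2$.

**Step 2: the case $f=f(a)$.** Here (20) gives $\kappa'=f\kappa-\nu$, with $\kappa(0)=1$. Since $\kappa$ is bounded,
$$\kappa(a)=\nu\int_0^\infty e^{-\int_a^{a+t}f}\,dt\ge\frac{\nu}{f(\infty)} .$$
Taking $a=0$ and using $f(\infty)\le f(t)+\vartheta(t)$, we find
$$\frac{f(\infty)}\nu=\int_0^\infty f(\infty)\,e^{-\int_0^tf}\,dt\le1+\Xi .$$

**Step 3: the case $f=f(m)$.** Condition (C) holds for $f$ and $\gamma$, so $\Phi$ is continuous on $\mathbb R_+$. By (20), it is $C^1$ for $m>0$, and $\psi=-\Phi'$ satisfies
$$\lambda m\,\psi(m)=\nu-f(m)\kappa(m),\qquad\kappa(m)=1-\int_m^{m+\Gamma}\psi,\qquad\nu=f(0)\kappa(0).$$
Since $\psi\le\nu/(\lambda m)$, we have $\kappa(m)\to1$ as $m\to\infty$. So $\kappa$ attains its infimum at some $m_0\ge0$.

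If $m_0>0$, then $\psi(m_0)=\psi(m_0+\Gamma)$. Subtracting the first equation at these two points gives
$$\lambda\Gamma\psi(m_0)=f(m_0)\kappa_*-f(m_0+\Gamma)\kappa(m_0+\Gamma)\le L_m\Gamma\kappa_* .$$
Hence $\nu-f(m_0)\kappa_*\le L_mm_0\kappa_*$. This inequality also holds if $m_0=0$. For every $m>m_0$, it follows that
$$\lambda m\,\psi(m)\le\nu-f(m_0)\kappa_*+L_m(m-m_0)\kappa_*\le L_m\,m\,\kappa_* .$$
Integrating $\psi$ over $[m_0,m_0+\Gamma]$ gives $1-\kappa_*\le\Xi\kappa_*$. ∎

### 7.2 Proof of Theorem 4

**Stability.** Since $h=\alpha k$,
$$\int_0^\infty|Q_t(z)|\,dt\le\|\alpha\|_1\Big(k(z)+\mathbb E\int_0^\infty|(kf)(Z'_t)-(kf)(Z_t)|\,dt\Big).$$
For adaptation, the bracket equals $n(z)$. For depression, it is at most
$$n(z)+\mathbb E\sum_{\text{shared spikes }t}|m_{t-}-m'_{t-}| .$$
In the depression model, $|m-m'|$ decreases along the flow. It increases by at most $1-\upsilon$ at an unshared spike, including the initial one, and it decreases by $(1-\upsilon)|m-m'|$ at a shared spike. The sum is therefore at most the number of unshared spikes, and the bracket is at most $2n(z)$. Lemmas 5–7 now give the three thresholds.

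**Optimality.** Given $\Xi>0$, take
$$f(a,y)=\Xi\,\mathbf 1_{a\ge1}+\sigma\Big(1+\sin\frac{y-y_0}{\sigma}\Big),$$
with $\sigma>0$ and $y_0$ to be chosen. Then $L=1$ and $\int\vartheta=\Xi$. At $y=y_0$, we have $\partial_yf=1$ and the rate is $\sigma+\Xi\mathbf 1_{a\ge1}$. The corresponding semigroup $P_t$ and invariant law $\pi$ do not depend on $y_0$. If $y_\infty=y_0$, then $\hat\Theta=\hat\alpha\,\chi$, where
$$\chi(\zeta)=\Big\langle\pi,\ k+\int_0^\infty e^{-\zeta t}DP_t(kf)\,dt\Big\rangle .$$

First let $k=1$. Let $\varphi_a(\zeta)$ be the Laplace transform of the first spike time from age $a$. For $\operatorname{Re}\zeta>0$, the renewal equation and the stationary residual life formula give
$$\int_0^\infty e^{-\zeta t}P_tf(a)\,dt=\frac{\varphi_a}{1-\varphi_0},\qquad\langle\pi,\varphi_a\rangle=\frac{\nu(1-\varphi_0)}{\zeta}.$$
Hence
$$\chi(\zeta)=\frac1{1-\varphi_0(\zeta)}-\frac\nu\zeta ,$$
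and this formula extends by continuity to $\zeta=i\omega\ne0$.

Choose $\omega\in\,]0,2\pi[$ with $\omega+\arctan(\omega/\Xi)=2\pi$. As $\sigma\to0$,
$$\varphi_0(i\omega)\to\frac{\Xi e^{-i\omega}}{\Xi+i\omega}=\Big(1+\frac{\omega^2}{\Xi^2}\Big)^{-1/2}\ge1-\frac{\omega^2}{2\Xi^2}.$$
The limit lies in $]0,1[$, and $\nu/(i\omega)$ is purely imaginary. So, for small $\sigma$,
$$|\chi(i\omega)|>\max\{1,\ \Xi^2/(2\pi^2)\}.\tag{22}$$

For depression, $k=1-m$. Keep $\sigma$ fixed and let $\lambda\to\infty$. By (2), $\langle\pi,m\rangle\to0$ and $P_t(mf)\to0$ uniformly, for each $t>0$. The coupled neurons share a spike before time $t/2$, except with probability at most $e^{-\sigma t/2}$. Hence $|DP_t(mf)|\le M(e^{-\sigma t/2}+e^{-t/2})$ for $\lambda\ge1$. By dominated convergence, (22) also holds for depression when $\lambda$ is large.

Finally, let $\alpha$ be a narrow, continuous, symmetric probability density centered at a delay $t_0>0$. Choose $t_0$ so that $\hat\alpha(i\omega)\chi(i\omega)$ is real and positive, and choose the width so small that this product still exceeds the right side of (22). Set
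$$\varepsilon=\frac1{\hat\alpha(i\omega)\chi(i\omega)},\qquad y_0=\varepsilon\langle\pi,kf_{y_0}\rangle ,$$
where the last bracket does not depend on $y_0$. Then $(\pi,y_0/\varepsilon)$ is a stationary solution, $\varepsilon\hat\Theta(i\omega)=1$, and $\varepsilon L\|\alpha\|_1<\min\{1,2\pi^2/\Xi^2\}$. By Theorem 2, neither local nor global exponential stability holds. ∎

## Appendix

**A sufficient condition for (R).** Let $\Lambda=\operatorname{diag}(\lambda_i)$ with distinct $\lambda_i>0$. Let $\gamma(m)=(\gamma_i(m_i))_i$, where each $\gamma_i$ is $C^1$ near $0$ and $\gamma_i(0)\gamma_i'(0)\ne0$. At $\tau=(t,\dots,t)$, as $t\to\infty$,
$$\partial_{\tau_j}\Psi_i(\tau,0)=-\lambda_i\gamma_i(0)\,\gamma_i'(0)^{d-j}\,e^{-\lambda_i(d-j+1)t}\,(1+o(1)).$$
By the rearrangement inequality, exactly one permutation in the expansion of the determinant has the slowest exponential decay. The determinant is therefore nonzero for large $t$.

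**Under (C), convergence in $L^1$ can fail.** Let $d=2$, $\Lambda=\lambda\,\mathrm{Id}$ and $\gamma(m)=m+(1,1)$. The difference of the two memory coordinates decays deterministically. The stationary law is carried by the diagonal, which is never reached from outside. Hence the weaker distance used under (C) cannot be replaced by total variation.

**Assumption 2 cannot be dropped.** Let $\mathcal M=[0,1]$, $\gamma(m)=\min\{1,3m\}$ and $f\equiv M$, with $M\log3>\lambda$. The set $\{m=0\}$ carries a stationary law. On $\{m>0\}$, the process $-\log m_t$ is a Lévy process with negative mean, reflected at $0$, and it gives a second stationary law. Uniqueness thus fails even for $\varepsilon=0$.
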